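\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\k}{{\mathbb K}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CP}{{\mathbb P}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\red}{{\rm red}}
\newcommand{\csig}{\underline{\sigma}}
\numberwithin{equation}{section}

\begin{document}

\title[Flags and Cayley decompositions in every characteristic]{Non-splitting flags and Cayley decompositions: the optimal comparison in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
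The dual defect of a complex toric variety is computed by four invariants of its point configuration. Over a field of characteristic $p$, those defined by $\csig$-matrices, iterated circuits and non-splitting flags still have a common value $\delta$, while the Cayley invariant $\theta$ may be smaller. We determine the possible pairs $(\delta,\theta)$ in every dimension $d$ and over every field of positive characteristic. The difference $\delta-\theta$ is at most $(d-\theta)/(3p-4)$ for odd $p$, and at most $(d-\theta)/3$ for $p=2$. All non-negative values allowed by these bounds occur, apart from a parity condition over $\F_2$. We also identify $d-\theta$ with a non-commutative rank, and deduce that the dual defect of a complex toric variety is computable in deterministic polynomial time.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{dual defect} of a projective variety $X$ is the number $\operatorname{codim}X^\vee-1$, where $X^\vee$ is the dual variety. For the complex toric variety $X_A$ of an integral configuration $A$, it depends only on the linear algebra of $A$, and the known formulae for it make sense over any field $\k$.

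Let $A=\{a_1,\dots,a_n\}$ be a family of points, with repetitions allowed, which spans $\k^{d+1}$. We suppose throughout that $A$ is \emph{homogeneous}, meaning that some linear form equals $1$ on $A$, and that $A$ is not a \emph{pyramid}, meaning that each point lies in the span of the others. Put $m=n-d-1$. A \emph{Gale dual} $B$ consists of the rows of an $n\times m$ matrix whose columns are a basis of $\ker A$. Its vectors are non-zero and add up to zero. We write $L(C)$ for the span and $\fs(C)$ for the sum of a family of vectors $C$. The four invariants are the following.

\begin{enumerate}
\item[i)] A \emph{$\csig$-matrix} is obtained by appending to $A$ the indicator rows of a maximal chain of supports of vectors in $\ker A$, taken over the algebraic closure. Its largest possible rank is the invariant $\rho(A)$ of Dickenstein, Feichtner and Sturmfels \cite{DFS}.

\item[ii)] An \emph{iterated circuit} \cite{E,CD} is a sequence of disjoint subfamilies $I_1,\dots,I_q$ of $A$ such that the image of each $I_j$ modulo $L(I_1\cup\dots\cup I_{j-1})$ is minimally linearly dependent. We let $\iota(A)$ be the largest possible sum of the affine dimensions of these images.

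\item[iii)] A flag $\emptyset=F_0\subset F_1\subset\dots\subset F_k$ of flats of $B$, with $F_j$ of rank $j$, is \emph{non-splitting} if $\fs(F_j)\notin L(F_{j-1})$ for all $j\ge1$. The largest such $k$ is the invariant $\lambda(A)=\lambda(B)$ of Curran and Cattani \cite{CC}.

\item[iv)] A \emph{Cayley decomposition} is a partition $B=B_1\cup\dots\cup B_N$ into non-empty blocks of sum zero. Its \emph{cost} is $\sum_i(\dim L(B_i)-1)$, and $\nu(B)$ denotes the least cost. The invariant of Furukawa and Ito \cite{FI}, in the Gale dual form of \cite[\S4.1]{CD}, is $\theta(A)=\theta(B)=m-1-\nu(B)$.
\end{enumerate}

Cattani and Dickenstein \cite{CD} proved in characteristic zero that
\begin{equation}\label{eq:three}
n-1-\rho(A)\ =\ d-\iota(A)\ =\ m-1-\lambda(A).
\end{equation}
We call this number $\delta(A)$. They deduced from \cite{DFS,FI} that $\delta(A)=\theta(A)$ for integral configurations, and asked for a linear-algebraic proof. Selyanin \cite{Se} has recently given one. Checa and Kaihnsa \cite{CK} have extended the criteria by flags and iterated circuits to vertical polynomial systems.

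The identities (\ref{eq:three}) do not depend on the characteristic, but the equality $\delta=\theta$ does. Ito observed that it fails for the Fano plane; see \cite[Example~4.5]{CD} and \cite[Remark~2.6]{Se}. Our main goal is to find the statement that replaces it. For $\k$ of characteristic $p>0$, set
$$\kappa=2\ \hbox{ if }p=2,\qquad \kappa=3p-5\ \hbox{ if $p$ is odd}.$$
We prove in Theorem~\ref{th:main} that every configuration satisfies
\begin{equation}\label{eq:main}
\theta(A)\ \le\ \delta(A)\ \le\ \theta(A)+\Big\lfloor\frac{d-\theta(A)}{\kappa+1}\Big\rfloor .
\end{equation}
This is optimal for all $p$, $d$ and $\theta$. Indeed, by Theorem~\ref{th:sharp}, every triple $(d,\delta,\theta)$ of non-negative integers satisfying (\ref{eq:main}) occurs over $\k$, except that $d-\delta$ must be even when $\k=\F_2$.

Our second goal is to say what $\theta$ measures in general. We show in Theorem~\ref{th:nc} that, over any field, the space $\mathcal H_A$ of the Hessians $\sum_i u_i\,a_ia_i^T$, $u\in\ker A$, has generic rank and non-commutative rank
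\begin{equation}\label{eq:nc}
\rank\mathcal H_A=d-\delta(A),\qquad \operatorname{ncrank}\mathcal H_A=d-\theta(A).
\end{equation}
Each of i)--iv) is an optimum over exponentially many objects. From (\ref{eq:nc}) we obtain a deterministic polynomial-time algorithm for $\theta$, and so for the dual defect of complex toric varieties. We do not obtain such an algorithm, or a min--max formula, for $\delta$ in positive characteristic.

In Section~\ref{sec:hess} we express $\lambda$ as a rank and check (\ref{eq:three}) over any field. Section~\ref{sec:cayley} studies how an optimal Cayley decomposition of a contraction of $B$ lifts to $B$. The scheme of contracting and lifting, and the use of Rado's theorem in it, appear in Selyanin's proof. In characteristic zero exactly one lifted block has non-zero sum. We show that in characteristic $p$ these blocks form a geometry with at least $p+1$ points on each line. This suffices for $p\le3$. For $p\ge5$, the case of a single line with $p+1$ points requires a finer analysis, which takes up most of Section~\ref{sec:bound}. Sections~\ref{sec:sharp} and~\ref{sec:nc} contain the examples and the proof of (\ref{eq:nc}).

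\section{Flags and Hessians: Proof of (\ref{eq:three})}\label{sec:hess}

In this section we fix notation and introduce our main tool. The invariants above are unchanged by field extension, so in Sections~\ref{sec:hess}--\ref{sec:bound} we take $\k$ algebraically closed.

A \emph{vector configuration} $B$ is a finite indexed family of non-zero vectors. Unions of configurations are taken with multiplicity. We write $n(B)$ for the cardinality and $m(B)=\dim L(B)$ for the rank. A non-empty $B$ is \emph{dual-homogeneous} if $\fs(B)=0$. A subfamily $F$ is a \emph{flat} if $F=B\cap L(F)$, and the \emph{contraction} $B/F$ is then the image of $B\setminus F$ in $L(B)/L(F)$. We call $B$ \emph{irreducible} if no two of its vectors are parallel. Replacing each rank-one flat by its sum, and discarding zero sums, gives an irreducible configuration $B^\red$.

\begin{definition}
Let $V$ be a vector space containing $B$. For $x\in V^*$ with $b(x)\neq0$ for all $b\in B$, put
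$$H_B(x)=\sum_{b\in B}\frac{b\otimes b}{b(x)}.$$
We view it both as a symmetric form on $V^*$ and as a linear map $V^*\to V$.
\end{definition}

This is the logarithmic Jacobian of the Horn--Kapranov map \cite{Ka}, a standard tool for detecting defectivity \cite{CC,Fo}. A related rank formula in characteristic two is due to Szegedy and Szegedy \cite{SS}.

We have $H_B(x)x=\fs(B)$. So if $B$ is dual-homogeneous, then $\im H_B(x)\subset L(B)\cap x^\perp$. Also $H_B=H_{B^\red}$, and $B^\red$ can be read off from the poles of $H_B$ and their residues. We will often use that the ranks of symmetric tensors add when their images form a direct sum.

Put $D_B(v_1,\dots,v_k)=\det\big(H_B(x)(v_i,v_j)\big)$, a rational function of degree $-k$ in $x$. Let $F$ be a rank-one flat with $\beta=\fs(F)\ne0$. If $\beta(v_1)=1$ and $\beta(v_i)=0$ for $i>1$, only the $(1,1)$ entry has a pole along $\beta^\perp$. Hence
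\begin{equation}\label{eq:res}
\big(\beta(x)\,D_B(v_1,\dots,v_k)\big)\big|_{\beta^\perp}=D_{B/F}(v_2,\dots,v_k).
\end{equation}
If $k\geq1$ and $D_B(v_1,\dots,v_k)\ne0$, then this function has a pole, because its degree is negative. Therefore, after a change of basis in $L(v_1,\dots,v_k)$, there is an $F$ for which (\ref{eq:res}) applies and is non-zero.

\begin{proposition}\label{prop:rank}
The generic rank of $H_B$ is $\lambda(B)$. For every flat $F$,
\begin{equation}\label{eq:super}
\lambda(B)\ge\lambda(F)+\lambda(B/F).
\end{equation}
\end{proposition}

\begin{proof}
Let $h(B)$ be the generic rank. Write $V^*=V'\oplus L(F)^\perp$ and $x=tx'+x''$, with $x'$ and $x''$ generic in the two summands, and let $t\to0$. For $v\in V'$, the vector $tH_B(x)v$ tends to $H_F(x')v\in L(F)$. For $v\in L(F)^\perp$, the vector $H_B(x)v$ tends to a lift of $H_{B/F}(x'')v$. Thus $h(B)\ge h(F)+h(B/F)$.

A symmetric form of rank $k$ is non-degenerate on some $k$-dimensional subspace. So if $h(B)>0$, then (\ref{eq:res}) gives a rank-one flat $F$ with $\fs(F)\neq0$ and $h(B/F)\ge h(B)-1$. It follows that $h(B)$ is the maximum of $1+h(B/F)$ over such flats, and is zero if there are none. The same recursion defines $\lambda$.
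\end{proof}

\begin{corollary}
The identities (\ref{eq:three}) hold over every field.
\end{corollary}

\begin{proof}
For a complete flag of flats of $B$, put $s_j=\fs(F_j\setminus F_{j-1})$. Let $a$ be the number of $j$ with $s_j\notin L(F_{j-1})$, and let $r=\dim L(s_1,\dots,s_m)$. Clearly $a\le r$, and some flag has $a\ge\lambda(B)$. Choose $v_j\in V^*$ vanishing on $F_{j-1}$ but not on $F_j$, and put $x=\sum t^{-j}v_j$. Then $t^{-j}H_B(x)v_j\to s_j$ as $t\to0$, so $r\le\lambda(B)$. Hence $\max a=\max r=\lambda(B)$.

Supports in $\ker A$ are the complements of the flats of $B$, and the row space of $A$ is the space of linear relations of $B$. So the $\csig$-matrix of the flag has rank $d+1+r$.

As $A$ is not a pyramid, every iterated circuit extends to one that exhausts $A$. Those that exhaust $A$ are given by the layers $F_j\setminus F_{j-1}$ of the complete flags, in reverse order. The coefficients of the relation on a layer are the classes of its Gale vectors in the line $L(F_j)/L(F_{j-1})$. Thus a layer of size $k$ contributes affine dimension $k-1$ if $s_j\notin L(F_{j-1})$, and $k-2$ otherwise. The total is $n-2m+a$.
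\end{proof}

For dual-homogeneous $B$ we accordingly write
$$\iota(B)=n(B)-2m(B)+\lambda(B),\qquad \gamma(B)=\nu(B)-\lambda(B).$$
For a Gale dual of $A$, these numbers are $d-\delta$ and $\delta-\theta$. A Cayley decomposition gives $H_B=\sum H_{B_i}$ with $\rank H_{B_i}\le m(B_i)-1$. Hence $\gamma(B)\ge0$, which is the left inequality in (\ref{eq:main}); compare \cite[Proposition~3.16]{Se}.

\section{Cayley Decompositions and Contraction}\label{sec:cayley}

In this section and the next, $\k$ has characteristic $p>0$. The right inequality in (\ref{eq:main}) says that
$$\Delta(B):=\iota(B)-\kappa\,\gamma(B)$$
is non-negative. We attach a projective point configuration to an optimal decomposition, and use it in Proposition~\ref{prop:lift} to control the effect of a contraction on $\Delta$.

\subsection{The points of an FI-decomposition}
As in \cite{CD}, an \emph{FI-decomposition} is a Cayley decomposition of least cost which, subject to this, has the fewest blocks. Fix one, $B=B_1\cup\dots\cup B_N$. For $S\subset[N]=\{1,\dots,N\}$, put
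$$U_i=L(B_i),\quad m_i=\dim U_i,\quad U_S=\sum_{i\in S}U_i,\quad f(S)=\dim U_S-\sum_{i\in S}(m_i-1).$$
Then $f(\emptyset)=0$, $f(\{i\})=1$ and $f([N])=\theta(B)+1$. Merging the blocks in $S$ changes the cost by $f(S)-1$, so $f(S)\ge2$ whenever $|S|\ge2$. In particular $U_i\cap U_k=0$ for $i\ne k$. Also $\nu(B_i)=m_i-1$, since no refinement lowers the cost. We call $J\subset[N]$ \emph{tight} if $f(J)\le f(S)$ for all $S\supset J$.

Choose a generic tuple of hyperplanes $W_i\subset U_i$. Genericity includes that $H_{B_i}(x)$ is defined and has rank $\lambda(B_i)$ whenever $U_i\cap x^\perp=W_i$. Put
$$W=\sum_iW_i,\qquad Y_i=(U_i+W)/W.$$
We call $J$ \emph{closed} if $Y_k\not\subset\sum_{i\in J}Y_i$ for all $k\notin J$. The next lemma is a form of Lov\'asz's theorem on Dilworth truncation \cite{Lo}.

\begin{lemma}\label{lem:points}
With this notation:
\begin{enumerate}
\item[i)] The sum $W$ is direct, and $\dim\sum_{i\in J}Y_i=\min_{S\supset J}f(S)$. So the $Y_i$ are distinct points spanning $\CP(L(B)/W)\cong\CP^{\theta(B)}$.
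\item[ii)] Closed sets are tight. If $J$ is tight, then $U_J+\sum_{i\notin J}W_i$ is a direct sum.
\item[iii)] For generic $x$, the tuple $(U_i\cap x^\perp)_i$ is generic. Moreover, $\lambda(\bigcup_{i\in J}B_i)=\sum_{i\in J}\lambda(B_i)$ for all $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Rado's theorem \cite[\S11.2]{Ox}, generic vectors of subspaces $T_1,\dots,T_k$ span a space of dimension $\min_S(\dim\sum_{i\in S}T_i+k-|S|)$. Apply this modulo $U_J$ to $m_i-1$ copies of each $U_i$, $i\notin J$. We get
$$\dim(U_J+W)=\sum_{i=1}^N(m_i-1)+\min_{S\supset J}f(S).$$
This gives i) and the second claim in ii). If the minimum is attained at $S$, then $U_S+W=U_J+W$, so $S=J$ when $J$ is closed.

A general $x\in W^\perp$ vanishes on no $Y_i$, and so $U_i\cap x^\perp=W_i$ for all $i$. Hence $x\mapsto(U_i\cap x^\perp)_i$ is dominant. The last claim follows because $\im H_{B_i}(x)\subset W_i$.
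\end{proof}

For such an $x$, every $v\in W^\perp$ lies in the kernel of every $H_{B_i}(x)$. The ratio $b(v)/b(x)$ takes a single value $y_i(v)$ for $b\in B_i$. These values are distinct for general $v\in W^\perp$, and if $\theta(B)=1$ they are then affine coordinates of the points $Y_i$.

\begin{lemma}\label{lem:add}
If a Cayley decomposition satisfies $\lambda(B)=\sum\lambda(B_i)$, then
$$\Delta(B)\ge\sum_i\Delta(B_i)+2c,\qquad\hbox{where } c=\sum_i m(B_i)-m(B)\ge0.$$
This applies to an FI-decomposition, with $c=N-1-\theta(B)$.
\end{lemma}

\begin{proof}
We have $\iota(B)=\sum\iota(B_i)+2c$ and $\nu(B)\le\sum\nu(B_i)$.
\end{proof}

\subsection{Lifting a decomposition}
In characteristic zero, general contact loci are linear spaces. The following identities are what the classical proof of this fact yields in characteristic $p$.

\begin{lemma}\label{lem:moments}
Let $\{b\}$ be a flat of a vector configuration $G$, with $\lambda(G)=\lambda(G/b)+1$. Let $x_0\in b^\perp\subset L(G)^*$ be a point where $H_{G/b}$ is defined and has rank $\lambda(G/b)$. For $v\in\ker H_{G/b}(x_0)$, put $y_g(v)=g(v)/g(x_0)$ if $g\in G\setminus b$, and define $y_b(v)$ by $\sum_{g\in G}y_g(v)\,g=0$. Then, for all $v,v'$ in this kernel,
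$$\sum_{g\in G}y_g(v)^k\,y_g(v')\,g=0\qquad(0\le k<p).$$
\end{lemma}

\begin{proof}
For $x\in L(G)^*$, consider the linear system
$$g(v)=y_g\,g(x)\quad(g\in G),\qquad \sum_{g\in G}y_g\,g=0$$
in the unknowns $v\in L(G)^*$ and $(y_g)$. Its solution space is isomorphic to $\ker H_G(x)$ for generic $x$, and to $\ker H_{G/b}(x_0)$ for $x=x_0$. These have the same dimension. So each solution at $x_0$ extends to a solution which is rational in $x$ and regular at $x_0$, and it suffices to treat two rational solutions $(v,y)$ and $(v',y')$.

Put $M_k=\sum_g y_g^ky'_g\,g$, so that $M_0=0$. Let $1\le k<p$, and suppose that $M_{k-1}=0$ for all pairs of rational solutions. Then
$$\sum_g g(x)\,y_g^k\,y_g'=M_{k-1}(v)=0.$$
Differentiate in a constant direction $w$, using $g(x)\,\partial y_g=g(\partial v)-y_g\,g(w)$. We obtain
$$-k\,M_k(w)+k\,M_{k-1}(\partial v)+\sum_g y_g^k\,g(\partial v')=0.$$
The last two terms vanish by induction, and so $M_k=0$.
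\end{proof}

Now let $B$ be irreducible and dual-homogeneous. Choose $b\in B$ with $\lambda(B)=\lambda(B/b)+1$, for instance the first flat of a longest non-splitting flag. Let $B/b=\bar B_1\cup\dots\cup\bar B_N$ be an FI-decomposition. The symbols $U_i,m_i,f,W_i,Y_i$ will refer to this decomposition, and we put $\lambda_i=\lambda(\bar B_i)$. Thus $\lambda(B)=1+\sum\lambda_i$. Let $B_i\subset B\setminus b$ be the lift of $\bar B_i$, and write
$$\fs(B_i)=-\epsilon_i\,b,\qquad E=\{i:\epsilon_i\neq0\},\qquad G_J=\{b\}\cup\bigcup_{i\in J}B_i,\qquad G_i=G_{\{i\}}.$$
The dichotomy in part i) below is the key step of \cite{Se}; see Lemma~5.2 there. We need it, and its extension to closed sets, for blocks that may have $\lambda_i<m_i-1$.

\begin{proposition}\label{prop:lift}
In this situation:
\begin{enumerate}
\item[i)] $\lambda(G_i)=\lambda_i+1$ and $\epsilon_i\in\{0,1\}$ for all $i$, and $|E|\equiv1\pmod p$.
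\item[ii)] A line through two of the points $Y_i$, $i\in E$, contains at least $p+1$ of them.
\item[iii)] If $\theta(B/b)=1$ and $|E|=p+1$, then the cross-ratio of any four of these points lies in $\F_p$.
\item[iv)] If $J\supset E$ is tight, then $G_J$ and the $B_i$, $i\notin J$, form a Cayley decomposition of $B$ with $\lambda(B)=\lambda(G_J)+\sum_{i\notin J}\lambda(B_i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $J$ be a non-empty closed set. A general $x\in(U_J+W)^\perp$ has $U_i\cap x^\perp=W_i$ for all $i\notin J$. It vanishes on no vector of these blocks, so $G_J$ is a flat. By Lemma~\ref{lem:points}~ii), the rank of $H_{B/G_J}(x)$ is $\sum_{i\notin J}\lambda_i$. Applying (\ref{eq:super}) to $G_J\subset B$ and to $\{b\}\subset G_J$, we find
$$\lambda(G_J)=1+\sum_{i\in J}\lambda_i=1+\lambda(G_J/b).$$
So Lemma~\ref{lem:moments} applies to $G_J$ at a general $x_0\in W^\perp$. For $v,v'\in W^\perp$ it gives
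\begin{equation}\label{eq:power}
\sum_{i\in J}\epsilon_i\,y_i(v)^k\,y_i(v')=y_b(v)^k\,y_b(v')\qquad(0\le k<p),
\end{equation}
where $y_b=\sum_{i\in J}\epsilon_iy_i$. Taking $k=1$ and $v=v'=x_0$ shows that $\sum_{i\in J}\epsilon_i\in\{0,1\}$. Singletons are closed and $\sum_{i=1}^N\epsilon_i=1$, so i) follows.

For ii), let $J$ index all the $Y_i$ on the line. Then $|J\cap E|$ is at least $2$ and is congruent to $0$ or $1$ modulo $p$. We only have to exclude $|J\cap E|=p$. In that case $y_b(x_0)=0$, and (\ref{eq:power}) with $v'=x_0$ gives $\sum_{i\in J\cap E}y_i(v)^k=0$ for $0\le k<p$. For general $v$, this contradicts the invertibility of the Vandermonde matrix.

For iii), take $J=[N]$ and $v$ general. After subtracting a multiple of $x_0$ from $v$, we have $y_b(v)=0$. By (\ref{eq:power}) and Newton's identities, the $y_i=y_i(v)$, $i\in E$, are the roots of a polynomial $T^{p+1}+\alpha T+\alpha'$. They are distinct, so $\alpha'\ne0$. Hence $y_i^p=-\alpha-\alpha'/y_i$. The Frobenius map thus acts on these points as a M\"obius transformation, and it fixes their cross-ratios.

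For iv), the blocks have sum zero by i). Let $i\notin J$. For generic $x$ we have $b\notin x^\perp\supset\im H_{B_i}(x)$. So $\lambda(G_i)=\lambda(B_i)+1$, that is, $\lambda(B_i)=\lambda_i$. At a generic $x_0\in b^\perp$, the image of $H_{B_i}(x_0)$ modulo $b$ contains the $\lambda_i$-dimensional space $\im H_{\bar B_i}(x_0)\subset W_i$. By Lemma~\ref{lem:points}~ii), the space
$$L(G_J)+\sum_{i\notin J}\im H_{B_i}(x)$$
has dimension at least $m(G_J)+\sum_{i\notin J}\lambda_i$ at $x=x_0$, and hence also at generic $x$. The sum is therefore direct, and the ranks add.
\end{proof}

\section{The Optimal Bound: Proof of (\ref{eq:main})}\label{sec:bound}

We show in Theorem~\ref{th:main} that $\Delta\ge0$. We first settle one case in rank three. We then show that a minimal counterexample is obtained from that case by attaching a configuration to each of $p+1$ concurrent lines, and we bound the contribution of each line.

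\begin{lemma}\label{lem:plane}
Let $p$ be odd, and let $P$ be irreducible and dual-homogeneous of rank $3$, with $\lambda(P)=1$. Then every rank-two flat of $P$ has sum zero and at least three elements, and $n(P)\ge3p$.
\end{lemma}

\begin{proof}
View $P$ as a set of points in $\CP^2$, and call its rank-two flats \emph{secants}. As $\lambda(P)=1$, the sum of a secant is a multiple of each of its elements. So the sum is zero, and the secant has at least three elements.

Suppose that $n(P)<3p$. Proposition~\ref{prop:lift} applies to every $b\in P$. The $G_i$ are the secants through $b$, and all $\epsilon_i$ equal $1$. Their number is congruent to $1$ modulo $p$, and lies strictly between $1$ and $3p/2$. So there are $p+1$ of them, and their cross-ratios lie in $\F_p$.

Two secants through a point contain four points of $P$ in general position, which we take as a projective frame. Three of the secants through each frame point are $\F_p$-rational, and hence all of them are. It follows that $P\subset\CP^2(\F_p)$, and then that every rational line meeting $P$ is a secant. Since $n(P)<3p$, there is a rational point outside $P$, and one of the $p+1$ rational lines through it misses $P$. Send this line to infinity.

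The vectors of $P$ are now the non-zero vectors $g(z)(1,z_1,z_2)$, for some function $g\colon\F_p^2\to\k$. They sum to zero along every affine line. So $\sum_z g(z)\,l(z)^k(1,z_1,z_2)=0$ for all $k\geq0$ and all linear forms $l$ over $\F_p$. For $k<p$, the powers $l^k$ span the binary forms of degree $k$. Hence $\sum_z g(z)q(z)=0$ for every polynomial $q$ of degree at most $p$. The polynomial
$$\sum_z g(z)\big(1-(X_1-z_1)^{p-1}\big)\big(1-(X_2-z_2)^{p-1}\big),$$
which interpolates $g$, therefore has degree at most $p-3$. By the Schwartz--Zippel bound it has at most $(p-3)p$ zeros in $\F_p^2$. Thus $n(P)\ge3p$, a contradiction.
\end{proof}

\subsection{A minimal counterexample}
Until Theorem~\ref{th:main}, suppose that $B$ is dual-homogeneous with $\Delta(B)<0$, and that $(m(B),n(B))$ is lexicographically minimal with this property. Put $V=L(B)$ and $m=m(B)$.

The configuration $B$ is irreducible. Indeed, if $m=1$ then $\Delta(B)=n(B)-2\ge0$, so $m\geq2$. A rank-one flat of sum zero could then be split off by Lemma~\ref{lem:add}. Replacing any other rank-one flat with several elements by its sum keeps $\lambda$, lowers $\iota$, and does not lower $\nu$, so it would give a smaller counterexample.

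We may therefore use the notation of Proposition~\ref{prop:lift}. Let $\iota_i,\gamma_i,\Delta_i$ be the invariants of $\bar B_i$. We have $\gamma_i=m_i-1-\lambda_i$, and $\Delta_i\ge0$ by minimality.

\begin{lemma}\label{lem:count}
The only tight set containing $E$ is $[N]$. Moreover $p\ge5$, $\theta(B/b)=1$, $|E|=p+1$, and
\begin{equation}\label{eq:small}
\sum_i\Delta_i\le p-4.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from Proposition~\ref{prop:lift}~iv), Lemma~\ref{lem:add} and minimality. Closed sets are tight, so the $Y_i$, $i\in E$, span $\CP^j$, where $j=\theta(B/b)$.

A set spanning $\CP^j$ with the property in Proposition~\ref{prop:lift}~ii) has at least $1+p+\dots+p^j$ points. This follows by induction: take a hyperplane spanned by points of the set, and join its points to a point of the set outside it. Hence
$$N-1-j\ge\sum_{k=1}^j(p^k-1).$$
We have $\iota(B)=\iota(B/b)$ and $\gamma(B)=\gamma(B/b)+j-\theta(B)\le\gamma(B/b)+j$. By Lemma~\ref{lem:add},
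$$0>\Delta(B)\ge\sum_i\Delta_i+2(N-1-j)-\kappa j.$$
This excludes $j=0$. It excludes $p\le3$, for which $\kappa=2(p-1)$. It also excludes $j\ge2$, for which $2(N-1-j)\ge j(p^2-1)\ge\kappa j$. So $j=1$ and $2(N-2)<3p-5$. Since $p+1\le|E|\le N$ and $|E|\equiv1\pmod p$, we get $|E|=p+1$. Finally, $\sum\Delta_i<3p-5-2(p-1)=p-3$.
\end{proof}

Put $V_i=L(G_i)$, a space of dimension $m_i+1$. So far the $Y_i$ are collinear only modulo the generic space $W$. The next lemma finds a fixed subspace that accounts for this.

\begin{lemma}\label{lem:Pi}
We have $E=[N]$. There are a two-dimensional space $T\subset V$ with $b\notin T$, and pairwise independent vectors $t_i\in T\cap V_i$, such that for $\Pi=\k b+T$ and $\ell_i=L(b,t_i)$,
\begin{equation}\label{eq:direct}
V/\Pi=\bigoplus_{i=1}^{p+1}V_i/\ell_i.
\end{equation}
In particular, $m=3+\sum(m_i-1)$ and $V_i\cap\sum_{k\ne i}V_k=\ell_i$.
\end{lemma}

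\begin{proof}
Fix distinct $i,k,l\in E$. The points $Y_i,Y_k,Y_l$ are distinct and collinear, and $W$ is a direct sum. So, up to a scalar, there is a unique non-zero relation $\sum_hu_h=0$ with $u_h\in U_h$ for $h\in\{i,k,l\}$ and $u_h\in W_h$ otherwise. We claim that $u_h=0$ for $h\notin\{i,k,l\}$.

Keep the $W_g$, $g\ne h$, fixed, and pass to the quotient of $L(B/b)$ by their sum. There $U_h$ embeds as a hyperplane, and each other $U_g$ maps to a point $z_g$ of the affine space complementary to $\CP(U_h)$. Let $W_h=\ker\xi$ vary, with $\xi\in U_h^*$. Then $Y_h=\infty$, and the differences of the other $Y_g$ are the numbers $\xi(z_g-z_{g'})$. The cross-ratios in Proposition~\ref{prop:lift}~iii) take finitely many values, so they do not depend on $\xi$.

If $h\in E$, then $\xi(z_i-z_k)/\xi(z_i-z_l)$ is constant, and so $z_i,z_k,z_l$ are collinear. If $h\notin E$, take a fourth index $g\in E$. The three polynomials
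$$\xi(z_i-z_k)\,\xi(z_l-z_g),\qquad \xi(z_i-z_l)\,\xi(z_k-z_g),\qquad \xi(z_i-z_g)\,\xi(z_k-z_l)$$
in $\xi$ are proportional. By unique factorization, the six differences have at most two directions, so $z_i,z_k,z_l$ are again collinear. In both cases there is a non-zero relation with $u_h=0$, and the claim follows from uniqueness.

Thus $U_i+U_k+U_l$ is not a direct sum. Since $f\ge2$ on sets of at least two indices, the relation $u_i+u_k+u_l=0$ is unique up to a scalar, and its terms are non-zero. For the same reason, the relations among four of these spaces form a space of dimension at most two. So the relation for $\{k,l,g\}$ is a combination of those for $\{i,k,l\}$ and $\{i,k,g\}$, whose $i$-th terms must then be parallel. Hence the line $\k u_i$ does not depend on $k$ and $l$. The lines $\k u_i$, $i\in E$, span a two-dimensional space. This gives $f(E)=2$, so $E$ is tight and $E=[N]$.

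Let $T\subset V$ be a two-dimensional lift of this space, and let $t_i\in T$ lift $u_i$. The right side of (\ref{eq:direct}) maps onto the left side, and both have dimension $\sum(m_i-1)$.
\end{proof}

The vector $w_i(x)=b(x)t_i-t_i(x)b$ spans $\ell_i\cap x^\perp$. We now replace each $G_i$ by a configuration inside $\ell_i$.

\begin{lemma}\label{lem:lines}
For each $i$ there is an irreducible dual-homogeneous configuration $P_i\subset\ell_i$ containing $b$, such that for generic $x$ the form $H_{G_i}-H_{P_i}$ has rank $\lambda_i$ and its image meets $\ell_i$ trivially. The configuration $P=\{b\}\cup\bigcup_i(P_i\setminus b)$ satisfies the hypotheses of Lemma~\ref{lem:plane}.
\end{lemma}

\begin{proof}
For generic $x\in b^\perp$, the form $H_{\bar B_i}(x)$ has rank $\lambda_i$ and kills $x$, while $t_i(x)\ne0$. So there is a tuple $C_i$ of $\lambda_i$ linear forms on $V_i$, vanishing on $\ell_i$, such that $D_{G_i}(C_i)$ is regular and non-zero at the generic point of $b^\perp$. By (\ref{eq:direct}), we may extend these forms by zero on the other $V_k$.

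Let $S_i$ be the Schur complement of $C_i$ in $H_{G_i}$, that is, the symmetric form with
\begin{equation}\label{eq:schur}
D_{G_i}(C_i,v)=S_i(v,v)\,D_{G_i}(C_i).
\end{equation}
It kills $x$, and it has rank one because $\lambda(G_i)=\lambda_i+1$. The image of $H_{G_i}-S_i$ has $H_{G_i}(C_i)$ as a basis. It meets $\ell_i$ trivially, since $C_i$ vanishes on $\ell_i$ and $D_{G_i}(C_i)\neq0$.

Since $p+1=1$ in $\k$, we have $H_B=\sum H_{G_i}$. The Schur complement of $(C_1,\dots,C_{p+1})$ in $H_B$ is $\sum S_i$. Hence
\begin{equation}\label{eq:one}
\rank\sum_iS_i=\lambda(B)-\sum_i\lambda_i=1.
\end{equation}

Whenever $\im S_k\subset\ell_k$, we can write $S_k=\phi_k\,w_k\otimes w_k$ with $\phi_k$ a rational function of $x|_{V_k}$. Take $v$ with $b(v)=1$ and $t_k(v)=0$ in (\ref{eq:schur}), and apply (\ref{eq:res}). This gives
\begin{equation}\label{eq:phi}
\big(b(x)\,\phi_k\big)\big|_{b^\perp}=t_k(x)^{-2}.
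\end{equation}
Let $[\,,]$ be a determinant on $T$. The functions $t_k(x)^{-2}$ have distinct poles. So if $\im S_k\subset\ell_k$ for all $k\ne i$, then
\begin{equation}\label{eq:coef}
\sum_{k\ne i}[t_i,t_k]^2\phi_k\ne0.
\end{equation}
Note also that $t_k\mapsto w_k(x)$ extends to a linear isomorphism $T\to\Pi\cap x^\perp$.

Suppose that $\im S_i\not\subset\ell_i$ for some $i$. Then $\im S_i$ is independent of $\sum_{k\neq i}V_k$, and (\ref{eq:one}) gives $\sum_{k\ne i}S_k=0$. By the same independence, $\im S_k\subset\ell_k$ for all $k\ne i$. So $\sum_{k\neq i}\phi_k\,t_k\otimes t_k=0$, which contradicts (\ref{eq:coef}).

Thus all the $\phi_i$ are defined, and (\ref{eq:one}) gives
$$\sum_{i<k}[t_i,t_k]^2\phi_i\phi_k=0.$$
By (\ref{eq:coef}), we can solve for $\phi_i$ in terms of the other $\phi_k$. So $\phi_i$ is a function of $x|_{V_i}$, and also a function of the restriction of $x$ to $\sum_{k\ne i}V_k$. It therefore depends only on $x|_{\ell_i}$.

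If $\lambda_i>0$, choose a pole $\beta^\perp$ of $D_{G_i}(C_i)$. The vector $\beta$ is not killed by $C_i$, so $\beta\notin\ell_i$. Hence $\ell_i$ embeds in $V_i/\k\beta$, and $\phi_i$ restricts to $\beta^\perp$. Take $v\in\beta^\perp$ and apply (\ref{eq:res}) to both sides of (\ref{eq:schur}). We obtain the same identity, with the same $S_i$, for a contraction of $G_i$ and a tuple of $\lambda_i-1$ forms. These forms vanish on $\ell_i$ and have non-zero determinant, so we can repeat the step.

After $\lambda_i$ steps we reach a contraction $G'$ with $H_{G'}(v,v)=S_i(v,v)$ for all $v$. As $p$ is odd, $H_{G'}=\phi_i\,w_i\otimes w_i$. Comparing poles, we see that $P_i:=(G')^\red$ lies in $\ell_i$. So $H_{P_i}=S_i$. Moreover, $\fs(P_i)=S_ix=0$, and $b\in P_i$ by (\ref{eq:phi}).

Each $P_i$ has at least three elements and spans $\ell_i$. So $P$ is irreducible and spans $\Pi$. Finally $H_P=\sum S_i$, whence $\fs(P)=0$ and $\lambda(P)=1$.
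\end{proof}

\subsection{The contribution of each line}
Put $e_i=n(P_i)-3\ge0$. Since $n(P)=2p+3+\sum e_i$, Lemma~\ref{lem:plane} gives
\begin{equation}\label{eq:e}
\sum_ie_i\ge p-3.
\end{equation}
In view of (\ref{eq:small}), it remains to compare $e_i$ with $\Delta_i$. Note that $L(B_i)=V_i$, because $\fs(B_i)=-b$. We say that $i$ is of the \emph{first kind} if there is an irreducible configuration $Q\subset\ell_i$ with $\fs(Q)=b$ and $\nu(B_i\cup Q)<m_i$. Otherwise $i$ is of the \emph{second kind}.

\begin{lemma}\label{lem:kinds}
If $i$ is of the first kind, then $\Delta_i\ge e_i$. If $i$ is of the second kind, then $\Delta_i\ge\kappa-e_i$, and if in addition $2m_i<m$, then $\Delta_i\ge\kappa/2$.
\end{lemma}

\begin{proof}
Put $Q_i=-(P_i\setminus b)$ and $Z_i=B_i\cup Q_i$. Then $\fs(Q_i)=b$ and $H_{Z_i}=H_{G_i}-H_{P_i}$. Therefore
$$m(Z_i)=m_i+1<m,\qquad\lambda(Z_i)=\lambda_i,\qquad\iota(Z_i)=\iota_i+e_i.$$
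We also have $\nu(G_i)=m_i$. Indeed, contracting $b$ turns a Cayley decomposition of $G_i$ into one of $\bar B_i$ of smaller cost, and $\nu(\bar B_i)=m_i-1$.

Let $i$ be of the first kind, and take an FI-decomposition of $Z=B_i\cup Q$. If $Q$ lay in a single block, replacing it by $b$ would give $\nu(G_i)\le\nu(Z)<m_i$. Any two elements of $Q$ span $\ell_i$, and the spans of different blocks meet trivially. So $Q$ has at least two elements, all in different blocks. The span of each of these blocks meets the two-dimensional space $\ell_i$, so merging them raises the cost by at most one. Hence $\nu(Z)=m_i-1$ and $\theta(Z)=1$.

By the remark after Lemma~\ref{lem:points}, for generic $x$ there is $v\in\ker H_Z(x)$ such that the ratios $q(v)/q(x)$, $q\in Q$, are distinct. Then $v|_{\ell_i}$ is not a multiple of $x|_{\ell_i}$, so $w_i(v)\ne0$. The form $H_Z-H_{Z_i}=H_Q-H_{Q_i}$ lies in $\ell_i\otimes\ell_i$ and kills $x$, so it equals $\psi\,w_i\otimes w_i$ for some scalar $\psi$. Then $H_{Z_i}v=-\psi\,w_i(v)\,w_i\in\ell_i$, and Lemma~\ref{lem:lines} forces $\psi=0$. Thus $Q=Q_i$ and $Z=Z_i$. The FI-decomposition of $Z_i$ has at least $e_i+2$ blocks, so Lemma~\ref{lem:add} and minimality give $\Delta(Z_i)\ge2e_i$. As $\gamma(Z_i)=\gamma_i$, we have $\Delta(Z_i)=\Delta_i+e_i$. Hence $\Delta_i\ge e_i$.

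Now let $i$ be of the second kind. Then $\gamma(Z_i)=\gamma_i+1$, and so
$$0\le\Delta(Z_i)=\Delta_i+e_i-\kappa.$$
For the last claim, glue two copies $V_i$ and $\hat V_i$ along $\ell_i$, and consider the double $\tilde B=B_i\cup(-\hat B_i)$. It is dual-homogeneous of rank $2m_i$. Since $H_{\tilde B}=H_{Z_i}-H_{\hat Z_i}$, we have $\lambda(\tilde B)\le2\lambda_i$.

Write the blocks of an FI-decomposition of $\tilde B$ as $X_k\cup(-\hat X'_k)$, with $X_k,X'_k\subset B_i$. The vector $q_k=-\fs(X_k)=-\fs(\hat X'_k)$ lies in $\ell_i$ and in the span of the $k$-th block. So the non-zero $q_k$ form an irreducible configuration $Q\subset\ell_i$ of sum $b$. Omitting zero vectors and empty sets, both $(X_k\cup\{q_k\})_k$ and $(X'_k\cup\{q_k\})_k$ are Cayley decompositions of $B_i\cup Q$. Each therefore has cost at least $m_i$.

The combined cost of their $k$-th blocks is at most the cost of the $k$-th block of $\tilde B$, unless $L(X_k)\cap L(\hat X'_k)=\ell_i$, in which case it is larger by one. This happens for at most one $k$. Hence $\nu(\tilde B)\ge2m_i-1$. It follows that $\iota(\tilde B)\le2\iota_i$ and $\gamma(\tilde B)\ge2\gamma_i+1$. If $2m_i<m$, minimality gives $0\le\Delta(\tilde B)\le2\Delta_i-\kappa$.
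\end{proof}

We can now complete the proof of (\ref{eq:main}).

\begin{theorem}\label{th:main}
Let $A$ be a homogeneous, non-pyramidal configuration of affine dimension $d$ over a field of characteristic $p>0$. Then
$$0\le\delta(A)-\theta(A)\le\begin{cases}(d-\theta(A))/3&\hbox{if }p=2,\\ (d-\theta(A))/(3p-4)&\hbox{if $p$ is odd}.\end{cases}$$
\end{theorem}

\begin{proof}
The left inequality was proved in Section~\ref{sec:hess}. If the right one fails, there is a minimal counterexample $B$ as above. We contradict (\ref{eq:small}) in each of three cases.

If all indices are of the first kind, then $\sum\Delta_i\ge\sum e_i\ge p-3$ by (\ref{eq:e}).

Suppose that two indices $i\neq k$ are of the second kind, with $m_i\le m_k$. Then $2m_i\le m_i+m_k<m$ by Lemma~\ref{lem:Pi}. So $\Delta_i\ge(3p-5)/2>p-4$.

Finally, suppose that only the index $1$ is of the second kind. Join a point of $P_2\setminus b$ to the $e_1+2$ points of $P_1\setminus b$. By Lemma~\ref{lem:plane}, each of these lines contains a third point of $P$. These third points are distinct and lie outside $\ell_1\cup\ell_2$. Hence $e_1+2\le2(p-1)+\sum_{k\ge3}e_k$, and
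$$\sum_i\Delta_i\ge3p-5-e_1+\sum_{k\ge2}e_k\ge p-1.\qedhere$$
\end{proof}

\section{Sharpness}\label{sec:sharp}

We show that (\ref{eq:main}) describes all possible values of the invariants. Here $\k$ is any field of characteristic $p>0$. We start from one configuration of rank three and glue copies of it.

\begin{example}\label{ex:basic}
For $p=2$, let $P=\F_2^3\setminus\{0\}$, which is Ito's example. For odd $p$, let
$$P=\{(1,-1,t),\ -2(1,0,t),\ (1,1,t)\ :\ t\in\F_p\}.$$
Similar configurations on three concurrent lines are known as Reid geometries in matroid theory, and as supports of small codewords of $\CP^2(\F_p)$ \cite{Ba}. Each of the three lines has sum zero. Every other rank-two flat consists of three vectors whose parameters $t$ are in arithmetic progression, so it has sum zero as well.

In both cases $\lambda(P)=1$. The blocks of a Cayley decomposition of an irreducible configuration have rank at least two, so $\nu(P)=2$. Hence $\theta(P)=0$, $\gamma(P)=1$ and $\iota(P)=n(P)-5=\kappa$.
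\end{example}

The gluing operation is the $2$-sum of matroid theory.

\begin{lemma}\label{lem:glue}
Let $B'\ni b$ and $B''\ni-b$ be dual-homogeneous, with $L(B')\cap L(B'')=\k b$ and $\theta(B')=\theta(B'')=0$. Then $B=(B'\setminus b)\cup(B''\setminus\{-b\})$ satisfies
$$\theta(B)=0,\qquad\iota(B)=\iota(B')+\iota(B''),\qquad\gamma(B)=\gamma(B')+\gamma(B'').$$
\end{lemma}

\begin{proof}
We have $m(B)=m(B')+m(B'')-1$ and $H_B=H_{B'}+H_{B''}$. The images of the two summands lie in $x^\perp$, so they meet trivially. Thus $\lambda$, and hence $\iota$, is additive.

Let $X_k'\cup X_k''$ be the blocks of an FI-decomposition of $B$, with $X'_k\subset B'$ and $X''_k\subset B''$. The sums $\fs(X_k')$ lie in $\k b$ and add up to $-b$. At most one block has $b$ in its span, so exactly one of these sums is non-zero. Restore $b$ and $-b$ to the two halves of that block. This gives Cayley decompositions of $B'$ and $B''$ of total cost at most $\nu(B)$. Hence $\nu(B)\ge\nu(B')+\nu(B'')=m(B)-1$, and the remaining claims follow.
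\end{proof}

\begin{theorem}\label{th:sharp}
Let $d,\delta,\theta$ be non-negative integers. If $\k\ne\F_2$, they are the invariants of a homogeneous non-pyramidal configuration over $\k$ if and only if they satisfy (\ref{eq:main}). If $\k=\F_2$, the same holds with the additional condition that $d-\delta$ is even.
\end{theorem}

\begin{proof}
Theorem~\ref{th:main} gives the necessity of (\ref{eq:main}). Over $\F_2$, a rank-one flat has non-zero sum exactly when its size is odd. Contracting a longest non-splitting flag therefore removes $\lambda$ flats of odd size and leaves an even number of vectors. So $d-\delta=n-2m+\lambda$ is even.

Conversely, every dual-homogeneous configuration is a Gale dual, so we work on that side. Put $\gamma=\delta-\theta$. Glue $\gamma$ copies of Example~\ref{ex:basic} by Lemma~\ref{lem:glue}, or take $\{b,-b\}$ if $\gamma=0$. This realizes the triple $((\kappa+1)\gamma,\gamma,0)$.

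Adjoining a pair $\{b',-b'\}$ in a new direction keeps $\lambda$ and $\nu$, so it raises each of $d,\delta,\theta$ by one. Replacing a vector $b$ by $ab$ and $(1-a)b$, with $a\ne0,1$, keeps $\lambda$. It also keeps $\nu$, because parallel vectors lie in the same block of an FI-decomposition. So it raises $d$ by one and fixes $\delta$ and $\theta$. Over $\F_2$ we use three copies of $b$ instead, which raises $d$ by two. These operations reach all the stated triples.
\end{proof}

\section{Non-commutative Rank: Proof of (\ref{eq:nc})}\label{sec:nc}

In this section $\k$ is arbitrary. Let $R\subset\k^n$ be the row space of $A$, which is also the space of linear relations of $B$. We identify $\mathcal H_A$ with the space of bilinear forms
$$\Phi_u(y,y')=\sum_iu_iy_iy'_i\qquad(u\in\ker A)$$
on $R$. By Fortin and Reutenauer \cite{FR}, its non-commutative rank is $2(d+1)-\max(\dim S+\dim T)$, where the maximum is over subspaces $S,T\subset R$ with $\Phi_u(S,T)=0$ for all $u$. This condition says that $ST\subset R$, where $ST$ is the span of the coordinatewise products.

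We use Mirandola and Z\'emor's version of Kneser's theorem \cite[Theorem~3.3]{MZ}: for non-zero subspaces $S,T\subset\k^n$,
$$\dim S+\dim T\le\dim ST+\dim\operatorname{St}(ST),\qquad \operatorname{St}(ST)=\{z\in\k^n:zST\subset ST\}.$$

\begin{theorem}\label{th:nc}
Over any field, $\mathcal H_A$ has generic rank $d-\delta(A)$ and non-commutative rank $d-\theta(A)$.
\end{theorem}

\begin{proof}
Write $u_i=b_i(x)$, with $x$ generic. The kernel of $\Phi_u$ consists of the $y\in R$ with $uy\in\ker A$. The map $v\mapsto(b_i(v)/b_i(x))_i$ identifies $\ker H_B(x)$ with it. So $\rank\Phi_u=d+1-(m-\lambda)=d-\delta$.

For the second claim we must show that $\max(\dim S+\dim T)=n-\nu(B)$. Given a Cayley decomposition with $N$ blocks, let $S$ be spanned by their indicator vectors. Let $T=\bigoplus R_i$, where $R_i$ is the space of relations of $B_i$. Then $ST\subset R$, and
$$\dim S+\dim T=N+\sum_i\dim R_i=n-\sum_i(m(B_i)-1).$$

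Conversely, let $ST\subset R$. Adjoining $\mathbf 1=(1,\dots,1)$ to $S$ and to $T$ preserves this condition, so we may assume that both contain $\mathbf 1$. The subalgebra $\operatorname{St}(ST)$ is spanned by the indicator vectors of a partition of $[n]$, say into $N$ blocks. These vectors lie in $ST\subset R$, so the partition is a Cayley decomposition, and $ST\subset\bigoplus R_i$. Kneser's inequality gives
$$\dim S+\dim T\le\sum_i\dim R_i+N\le n-\nu(B).\qedhere$$
\end{proof}

\begin{corollary}
Over $\mathbb Q$ or a finite field, $\theta(A)$ and a Cayley decomposition of least cost can be computed in deterministic polynomial time. In particular, so can the dual defect of the complex toric variety of an integral configuration.
\end{corollary}

\begin{proof}
Over these fields, the algorithm of Ivanyos, Qiao and Subrahmanyam \cite{IQS} computes, in deterministic polynomial time, the non-commutative rank of a space of matrices together with a subspace $S$ attaining it. The corresponding $T$, and then $\operatorname{St}(ST)$, are found by linear algebra. By the proof of Theorem~\ref{th:nc}, the resulting partition has least cost. Finally, the dual defect of $X_A$ is $\theta(A)$ by \cite[Corollary~1.5]{FI}.
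\end{proof}

\begin{thebibliography}{IQS}

\bibitem[Ba]{Ba} B. Bagchi, \emph{The fourth smallest Hamming weight in the code of the projective plane over $\mathbb Z/p\mathbb Z$}, arXiv:1712.07391.

\bibitem[CD]{CD} E. Cattani and A. Dickenstein, \emph{Non-splitting flags, iterated circuits, $\csig$-matrices and Cayley configurations}, Vietnam J. Math. 50 (2022), 679--706.

\bibitem[CK]{CK} C. Checa and N. Kaihnsa, \emph{Combinatorics of degeneracy in vertical systems}, arXiv:2610.14803.

\bibitem[CC]{CC} R. Curran and E. Cattani, \emph{Restriction of $A$-discriminants and dual defect toric varieties}, J. Symbolic Comput. 42 (2007), 115--135.

\bibitem[DFS]{DFS} A. Dickenstein, E. M. Feichtner and B. Sturmfels, \emph{Tropical discriminants}, J. Amer. Math. Soc. 20 (2007), 1111--1133.

\bibitem[E]{E} A. Esterov, \emph{Characteristic classes of affine varieties and Pl\"ucker formulas for affine morphisms}, J. Eur. Math. Soc. 20 (2018), 15--59.

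\bibitem[Fo]{Fo} J. Forsg{\aa}rd, \emph{Defective dual varieties for real spectra}, arXiv:1710.02434.

\bibitem[FR]{FR} M. Fortin and C. Reutenauer, \emph{Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank}, S\'em. Lothar. Combin. 52 (2004).

\bibitem[FI]{FI} K. Furukawa and A. Ito, \emph{A combinatorial description of dual defects of toric varieties}, Commun. Contemp. Math. 23 (2021); arXiv:1605.05801.

\bibitem[IQS]{IQS} G. Ivanyos, Y. Qiao and K. V. Subrahmanyam, \emph{Constructive non-commutative rank computation is in deterministic polynomial time}, Comput. Complexity 27 (2018); arXiv:1512.03531.

\bibitem[Ka]{Ka} M. Kapranov, \emph{A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map}, Math. Ann. 290 (1991), 277--285.

\bibitem[Lo]{Lo} L. Lov\'asz, \emph{Flats in matroids and geometric graphs}, in Combinatorial Surveys, Academic Press, 1977, 45--86.

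\bibitem[MZ]{MZ} D. Mirandola and G. Z\'emor, \emph{Critical pairs for the Product Singleton Bound}, IEEE Trans. Inform. Theory 61 (2015); arXiv:1501.06419.

\bibitem[Ox]{Ox} J. Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem[Se]{Se} F. Selyanin, \emph{Dual defects of lattice configurations: non-splitting flags and optimal Cayley decompositions}, arXiv:2612.36951.

\bibitem[SS]{SS} B. Szegedy and C. Szegedy, \emph{Symplectic spaces and ear-decomposition of matroids}, Combinatorica 26 (2006), 353--377.

\end{thebibliography}

\end{document}
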